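\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof\ \ }}{\hfill$\diamondsuit$\bigskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Tours of Bounded Curvature\\ in Arbitrary Polygonal Workspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a point that must travel around an obstacle on a smooth closed path of
the smallest possible curvature. This problem has been solved for convex paths
in a convex polygon. We remove both convexity assumptions and allow any number
of obstacles. For $N$ vertices with $L$-bit coordinates, we compute the smallest
curvature within a factor $1+\eps$ in time polynomial in $N$, $L$ and $1/\eps$,
and also in time quasi-polynomial in $N$, $L$ and $\log(1/\eps)$. The same
bounds hold for deciding, with this tolerance, whether two configurations can be
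joined. In a simple polygon, that decision takes time polynomial in $N$, $L$ and
$\log(1/\eps)$.
\end{abstract}

\section{Introduction}
Suppose that a point robot has to circle an obstacle without leaving a polygonal
workspace. We want to know how sharply it must be able to turn. Boissonnat,
Czyzowicz, Devillers, Robert and Yvinec \cite{BCDRY} answered this question in
linear time for convex paths inside a convex polygon. They left open the cases
of paths turning both ways and of more general workspaces.

Most work on bounded curvature concerns paths between two given configurations.
Dubins \cite{Du} described the shortest ones in the free plane. Among polygonal
obstacles, Fortune and Wilfong \cite{FW} decide exactly whether a path exists,
in exponential time. Jacobs and Canny \cite{JC} and Agarwal and Wang \cite{AW}
approximate shortest paths among those that stay feasible under perturbation.
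Backer and Kirkpatrick \cite{BK07,BK08} need no such assumption, but their
running times depend on the solution. In particular, they find a feasible path
in time polynomial in the input size and in the number of pieces of the simplest
one. Polynomial algorithms are known for convex polygons \cite{ABLRSW,ACMV}, for
moderate obstacles \cite{BL}, and for convex paths in a simple polygon
\cite{BGKL}. Finding a shortest path is NP-hard \cite{RW}, and so is finding a
path that does not cross itself \cite{KKP}.

In this paper the workspace is any polygon with holes, and the path may turn
both ways and cross itself. Let $\Lambda=N+L+\log(1/\eps)$, where $N$ is the
number of vertices and $L$ is the number of bits per coordinate. We compute the
smallest curvature of a tour within a factor $1+\eps$ in time
$2^{O(\log^2\Lambda)}$ (Theorem~\ref{T:quasi}). We also give a fully polynomial
approximation scheme (Theorem~\ref{T:fptas}). Nothing is assumed about the
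clearance, the length or the number of pieces of the tour. The problem of
\cite{BCDRY} is a special case, since their convex tour turns out to be optimal
among all tours. Both algorithms extend to paths with given ends, and in a simple
polygon the time for such paths drops to $\Lambda^{O(1)}$
(Theorem~\ref{T:paths}). To our knowledge, no subexponential worst-case bound
was known for any of these problems.

Following \cite{FW,JC}, we cut a path into jumps between contacts with the
boundary. The idea of discarding redundant paths appears in the filtering
argument of \cite{BK07}. Our main new step shows that all jumps are covered by
polynomially many \emph{monotone} relations between intervals. These relations
are composed by repeated doubling, as in Gusfield's bound for parametric
shortest paths \cite{Gu}.

\section{Preliminaries}
Let $E$ be a simple polygon whose interior contains pairwise disjoint simple
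polygons, the \emph{obstacles}. The \emph{workspace} $W$ is $E$ minus the
interiors of the obstacles. Its $N$ vertices have integer coordinates of at most
$L$ bits, and consecutive edges are not collinear. Running times count bit
operations, and \emph{polynomial} means $\Lambda^{O(1)}$ unless stated
otherwise. Constant factors in front of $\eps$ are removed by rescaling $\eps$.

A \emph{configuration} is a point together with a direction. A \emph{path} is a
$C^1$ curve in $W$, parametrized by arc length. It has \emph{curvature at most
$\kappa$} if its direction angle is $\kappa$-Lipschitz. Fix an obstacle $I$ and
a point $o$ in its interior with $O(L)$-bit coordinates. A \emph{tour} is a
closed path with non-zero winding number around $o$. We write $\kappa^*$ for the
infimum of the curvature bounds of all tours.

\begin{lemma}
If $E$ is convex and $I$ is the only obstacle, the optimal convex tour of
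\cite{BCDRY} has curvature $\kappa^*$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a tour of curvature at most $1/r$. Its convex hull $K$ satisfies
$I\subset K\subset E$. Let $h$ be the support function of $K$, and let
$p\in\gamma$ be extreme in a unit direction $u_0$. Let the unit vector $u$ make
an angle $\psi\le\pi/2$ with $u_0$. Following $\gamma$ from $p$ for a length
$r\psi$, towards the side of $u$, increases $\langle\cdot,u\rangle$ by at least
$\int_0^{r\psi}\sin(\psi-s/r)\,ds=r(1-\cos\psi)$. Hence
$h(u)-r|u|\ge\langle p-ru_0,u\rangle$ near $u_0$, with equality at $u_0$. The
homogeneous function $h(u)-r|u|$ is therefore convex. So $K$ is the Minkowski
sum of a convex set and a disk of radius $r$, and $\partial K$ is a convex tour
of curvature at most $1/r$.
\end{proof}

Our algorithms test one rational curvature bound of $O(\Lambda)$ bits at a time.
We scale the plane so that this bound is $1$. We then fix $\sigma\le1/100$, with
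$\log(1/\sigma)=O(\Lambda)$, such that
\begin{itemize}
\item each vertex is at distance at least $10\sigma$ from the edges not
containing it, and $o$ is at distance at least $10\sigma$ from $W$;
\item the lines of two consecutive edges make an angle of at least $10\sigma$;
\item the diameter of $W$ is at most $1/\sigma$.
\end{itemize}

A \emph{broken path} is a sequence of paths of curvature at most $1+O(\eps)$
with two properties. Each ends in a configuration within $(\eps\sigma)^C$ of the
start of the next, and any stretch of length $\sigma$ contains $O(1)$ such gaps.
Here $C$ is a large constant. By Lemma~\ref{A:repair} of the appendix, a closed
broken path can be turned into a closed path of curvature at most $1+O(\eps)$
with the same winding number.

A \emph{contact} is either a vertex with any direction, or a point of a closed
edge with a direction parallel to that edge. The latter is an \emph{edge
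contact}. We regard the contacts as a disjoint union $X$ of $6N$ compact
intervals: two for each edge, and four rationally parametrized quarter turns for
each vertex. Fix a branch of $\arg(p-o)$ on each interval. The \emph{label} of a
path from $x\in X$ to $x'\in X$ is the integer $(\Delta+\arg x-\arg x')/2\pi$,
where $\Delta$ is the variation of the argument along the path. The labels along
a closed path add up to its winding number.

A \emph{Dubins path} has type CSC or CCC, where S is a segment and C is an arc
of unit radius and length at most $2\pi$. Pieces may be empty. A \emph{jump} is
a path of diameter at least $\sigma$ between two contacts which either is a
Dubins path, or consists of at most three Dubins paths and passes through an
edge contact.

Consider the tours of curvature at most $1$. We call one \emph{reduced} if it is
shortest for its winding number, meets $\partial W$, and has no full unit circle
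as a proper subpath. The next lemma adapts the normal form of \cite{FW,JC}.

\begin{lemma}\label{L:normal}
If there is a tour of curvature at most $1$ and winding number $w$, there is a
reduced tour of winding number $w$ or $1$. A reduced tour is a finite cyclic
sequence of jumps.
\end{lemma}

\begin{proof}
If a unit circle in $W$ surrounds $o$, take it; no closed path is shorter.
Otherwise take a shortest tour of winding number $w$, which exists by
compactness. It contains no full circle, since one could be deleted. In both
cases, translate the tour until it meets $\partial W$.

Consider a stretch of length $6\sigma$ of a reduced tour. It passes through a
vertex at most once. Wherever it meets the interior of an edge it is tangent to
it, and by the choice of $\sigma$ this edge is always the same. Between two such
tangencies the stretch is straight, since the shortcut preserves the winding
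number. Cut the tour at its passages through vertices and at the ends of the
maximal time intervals spent on $\partial W$. Each stretch of length $6\sigma$
then contains at most three cuts.

Call the finitely many resulting subpaths \emph{words}. A word runs along an
edge or avoids $\partial W$ except at its ends. In the second case,
Lemma~\ref{A:dubins} applies to all its interior subpaths. So every word is a
Dubins path. A word of diameter less than $\sigma$ has length less than
$2\sigma$, so one of its ends is an edge contact, and no three such words are
consecutive. Attaching these short words to the preceding long word gives the
jumps.
\end{proof}

We will often use cylindrical algebraic decomposition \cite{Co,BPR}. For
formulas with a bounded number of real variables and bounded degree, it runs in
time polynomial in the size of the formula. It eliminates quantifiers, finds
connected components, and selects witnesses that depend piecewise smoothly on a
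parameter. A chain of boundedly many segments and arcs, and its containment in
$W$, is described by such a formula. The label of the chain is locally constant,
so it can be read off at one point of each component.

\section{Computing Tours}

\subsection{Covering the Jumps by Monotone Rules}
Let $\delta=2^{-\lceil C'\Lambda\rceil}$ for a large constant $C'$. A
\emph{$\delta$-jump} is a chain in $W$ between two contacts, of diameter at
least $\sigma$, made of at most $20$ segments and arcs of radius $1$ or $2$.
Each arc makes at most a full turn, and the direction may change abruptly by at
most $\delta$ at the ends of each piece. Let $J_w\subset X\times X$ be the set
of pairs joined by a jump of label $w$. Define $T_w\supset J_w$ in the same way
with $\delta$-jumps. These sets are compact and semialgebraic, and they are empty
unless $w=O(1)$.

Decompose the boundary of $J_w$ into disjoint points, horizontal and vertical
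segments, and arcs on which both coordinates are strictly monotone. The following
lemma is the geometric core of the paper.

\begin{lemma}\label{L:switch}
Let $t\mapsto(x(t),x'(t))$ be one of these arcs. In polynomial time it can be
cut into points and open intervals so that, on each interval,
$(x(t_1),x'(t_2))\in T_w$ holds either for all $t_1\le t_2$ or for all
$t_1\ge t_2$.
\end{lemma}

\begin{proof}
Select a jump $\gamma_t$ of label $w$ from $x(t)$ to $x'(t)$. After cutting, we
may assume that $\gamma_t$ varies smoothly, that its type and its incidences
with vertices and edges are fixed, and that the same case below applies for all
$t$. We may also assume that each position, direction and length used below is
constant or has a non-vanishing derivative.

We construct \emph{switches}, which follow $\gamma_{t_1}$ for a while, move over
to $\gamma_{t_2}$, and follow it to its end. Each switch will be homotopic in
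$W$ to one that moves over along the track of a point $z(t)\in\gamma_t$, so it
has label $w$. It has at most $19$ pieces. Its diameter is at least $\sigma$,
because it contains a whole jump, or has positive length and both ends at
vertices. Thus it is a $\delta$-jump. It suffices to find switches for a family
of subpaths, and we may reverse or reflect the family.

\medskip\noindent
\emph{Case 1: $\gamma_t$ passes through an edge contact $z(t)$.} Take $z(t)$ to
be an end of $\gamma_t$ if possible. Of any two of these contacts, one is reached
from the other by going straight along the edge.

\medskip\noindent
\emph{Case 2: $\gamma_t$ passes through a vertex in a direction independent of
$t$.} Switch there.

\medskip\noindent
\emph{Case 3: an arc of $\gamma_t$ of length $\pi$ begins or ends at a vertex
$v$.} Assume that it begins at $v$ and turns left. Its other end lies on the
circle of radius $2$ centred at $v$, heading counterclockwise along that circle.
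Follow the circle from one such end to another. Every point used lies on some
$\gamma_t$, hence in $W$.

\medskip\noindent
\emph{Case 4: none of the above.} Then $\gamma_t$ is a Dubins path between
vertices, and it meets $\partial W$ only at vertices. Drop its empty pieces and
merge consecutive arcs of one circle. No piece passes through two distinct
vertices, since they would fix its line or circle and give Case~2. No piece
passes twice through one vertex, by Case~3. So there are two or three pieces. If
there are three and a vertex is met on the way, it lies inside the middle piece,
and we keep only the subpath ending there.

If there are three pieces and no vertex is met on the way, we claim that the
type is CCC with a middle arc of length $\pi$. A middle arc of length $2\pi$
would put the two end vertices, which are then distinct, on one circle, giving
Case~2. In every other case, the middle segment or circle depends continuously
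on the two outer circles. The end directions point strictly into $W$, so both
could be perturbed freely. Then $(x(t),x'(t))$ would be interior to $J_w$, which
proves the claim.

We are left with paths from a vertex $v$ to a vertex $v'$ of type SC, CS or CC,
or of type CCC with middle arc $\pi$. Their end arcs are shorter than $\pi$. Let
$\theta(t)$ be the direction at $v$ and $a(t)$ the length of the first piece. At
arc length $s$ from $v$, the first piece moves with normal velocity
$\dot\theta s$ if it is a segment, and $\dot\theta\sin s$ if it is an arc. The
same holds from $v'$. So the normal velocity does not vanish on the end pieces,
except at $v$ and $v'$. It is continuous at the junctions. On a middle arc of
length $\pi$ it is a sinusoid with one zero, at distance at least $\pi/2$ from
one of the two junctions. After reversing and reflecting, therefore,
\begin{itemize}
\item[(i)] the first piece is a segment, or
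\item[(ii)] it is a left arc, followed by a right arc of length at least $a/2$
on which the normal velocity does not vanish.
\end{itemize}

Put $\bar a=\min(a,4)$. Call an interval of parameters \emph{narrow} if $\theta$
and $\bar a$ vary on it by at most $c\,\bar a(t_0)$, for some $t_0$ in it. Here
$c$ is a small absolute constant. We first construct switches on a narrow
interval. Let $h=\bar a(t_0)/40$. Put the origin on $\gamma_{t_0}$, at distance
$20h$ from $v$ in (i) and at the first junction in (ii), with the $\xi$-axis
along the tangent. Each $\gamma_t$ contains the graph of a function $y_t$ on
$[-h,h]$. It arises from $y_{t_0}$ by a rotation of $O(ch)$ about a point at
distance $O(h)$ and, in (ii), by moving the junction by $O(ch)$. Hence
\begin{equation}\label{E:close}
y_t-y_{t_0}=O(ch^2),\qquad y_t'-y_{t_0}'=O(ch).
\end{equation}
The normal velocity does not vanish, so $y_t(\xi)$ is strictly monotone in $t$,
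in the same sense for all $\xi$. The region between two of the graphs is swept by
the others and lies in $W$.

Let $\rho_t$ describe the right-turning unit arc tangent to $y_t$ at $-h$, and
$\lambda_t$ the left-turning unit arc tangent to $y_t$ at $h$. The graph of
$y_{t_0}$ does not turn right on $[-h,0]$ and does not turn left on $[0,h]$.
Comparing the sines of the direction angles gives $y_{t_0}'-\rho_{t_0}'\ge\xi+h$
and $y_{t_0}'-\lambda_{t_0}'\ge h-\xi$. Therefore
\[
\lambda_{t_0}-\rho_{t_0}\ \ge\ \tfrac12(\xi+h)^2+\tfrac12(h-\xi)^2\ \ge\ h^2 .
\]
By (\ref{E:close}), $\rho_{t_1}<\lambda_{t_2}$ for all $t_1,t_2$ if $c$ is small
enough. Lemma~\ref{A:merge} now gives a switch from each graph to every lower
one.

It remains to show that few narrow intervals are needed. We claim that the values
$\theta(t)$ with $\bar a(t)\le\alpha$ lie in $O(1)$ intervals of length
$O(\alpha)$. We may assume $\alpha\le1/100$. Let $m$ be the centre of the last
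arc. In the frame of the initial configuration, $m=(a,\pm1)$ in (i), and
$m=(k\sin a,\,1-k\cos a)$ with $k\in\{2,4\}$ in (ii). So $m-v$ has direction
$\theta\pm\pi/2+O(a)$ and length $r=r_0+O(a^2)$, where $r_0\in\{1,3\}$. Let
$\ell=|v'-v|$, and let $\beta$ be the angle between $v'-v$ and $m-v$. Since
$|m-v'|=1$,
\[
2r\ell\cos\beta=r^2+\ell^2-1 .
\]
If $\ell\ge1/2$, then $\cos\beta$ is confined to an interval of length
$O(\alpha^2)$, and the claim follows. If $\ell<1/2$, then $r_0=1$. The last arc
is shorter than $\pi$ and has a chord of at most $\ell+a$, so the whole path has
length less than $1$ and $\ell\ge a/2$. Then $\cos\beta=\ell/2+O(a)$ and
$|\cos\beta|\le1/2$, and the claim follows again.

Now cut wherever $\bar a$ crosses a term of a geometric sequence descending from
$4$ to $\delta$ with ratio about $1-c/2$. Between a term $\alpha$ and the next,
cut wherever $\theta$ crosses a multiple of $c\alpha/2$. By the claim, this gives
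$O(\log(1/\delta))$ narrow intervals. The remaining parameters form $O(1)$
intervals on which $\theta$ varies by at most $\delta$, and there a corner at $v$
is a switch. All thresholds can be moved slightly so as to be rational in the
parametrization used.
\end{proof}

We will subdivide $X$ by finitely many points, called \emph{marks}. An
\emph{atom} is a mark or the closed interval between two consecutive marks. A
\emph{state} $q$ is an atom with one of its two affine parametrizations by
$z\in[0,1]$; for a mark both are constant. The opposite state $\bar q$ has
coordinate $1-z$. A \emph{rule} has a source state, a target state and a label,
and consists of the pairs
\[
\{(z,z')\in[0,1]^2:\ z'\le F(z)\},
\]
where $F:[0,1]\to[0,1]\cup\{-\infty\}$ is non-decreasing and piecewise algebraic
of bounded degree.

\begin{lemma}\label{L:rules}
In polynomial time one can compute marks and rules with the following
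properties. Every rule of label $w$ is contained in $T_w$. Every $(x,x')\in J_w$
belongs to a rule of label $w$ between the smallest atoms containing $x$ and
$x'$.
\end{lemma}

\begin{proof}
Mark the ends of the intervals of $X$, both coordinates of all vertices of the
boundary decompositions, and both coordinates of the cuts of
Lemma~\ref{L:switch}. The marks form a grid on $X\times X$. Let $B$ be an open
box of this grid. Given orientations of its sides, call a subset of
$\overline B$ \emph{monotone} if it is stable under increasing the first
coordinate and decreasing the second. For each of the four orientations, compute
by quantifier elimination the largest monotone subset of $T_w\cap\overline B$.
These four sets are closed. We show that they cover $J_w\cap B$.

The boundary of $J_w$ meets $B$ in disjoint arcs, each cutting $B$ in two. By
Lemma~\ref{L:switch}, one closed side of each arc is monotone and lies in $T_w$.
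Any two faces cut out by the arcs are separated by one arc. Hence the points of
$B$ lying on none of the chosen sides form at most one face. If there is no such
face, or if it misses $J_w$, the chosen sides cover $J_w\cap B$. Otherwise the
face lies in $J_w$, and the monotone set $\overline B$ lies in $T_w$.

The part of $J_w$ on the grid lines consists of polynomially many points and
segments. They are products of intervals, hence monotone. Mark the coordinates
of their ends too, and restrict every monotone set found so far to the products
of atoms in its box.
\end{proof}

\subsection{An Algorithm for a Given Curvature}
An \emph{$\eta$-run} is a sequence of \emph{steps} $(z_i,z_i')$, $1\le i\le k$,
each taken from a rule. The target $z_i'$ and the source $z_{i+1}$ must lie in
the same atom, and differ by at most $\eta$ in a common parametrization. The run
is \emph{closed} if this holds cyclically. Its label is the sum of the labels of
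its rules. It \emph{joins} $z$ to $z'$ if $z_1\le z+\eta$ and $z_k'\ge z'-\eta$.
By monotonicity we can then arrange that $|z_1-z|\le\eta$ and
$|z_k'-z'|\le\eta$.

We compute non-decreasing piecewise polynomial functions $H_j[q,q',w]$. They
describe the runs from state $q$ to state $q'$ with label $w$ and at most $2^j$
steps, in the following sense.
\begin{itemize}
\item[(a)] If such a $0$-run joins $z$ to $z'$, then $z'\le H_j[q,q',w](z)$.
\item[(b)] If $z'\le H_j[q,q',w](z)$, then such an $\eta_j$-run joins $z$ to
$z'$, where $\eta_j=(2^{j+1}-1)\delta$.
\end{itemize}
To \emph{round} a non-decreasing function $F$ is to replace it, using
Lemma~\ref{A:round}, by a non-decreasing piecewise polynomial $H$ with
\[
F(z)\le H(z)\le F(\min(z+\delta,1))+\delta .
\]
Let $H_0[q,q',w]$ be the rounded maximum of the corresponding rules. Let
$H_{j+1}[q,q'',w]$ be the rounded maximum of $H_j[q,q'',w]$ and of the functions
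\[
z\mapsto H_j[q',q'',w_2]\bigl(H_j[q,q',w_1](z)\bigr),\qquad
z\mapsto H_j[\overline{q'},q'',w_2](1),
\]
over all $q'$ and all $w_1+w_2=w$. Both functions are set to $-\infty$ where
$H_j[q,q',w_1](z)=-\infty$. The second handles two half-runs that orient their
common atom in opposite ways. In that case, a run reaching any point of $q'$ also
reaches coordinate $0$, which is the best starting point in $\overline{q'}$.
Properties (a) and (b) follow by induction, since concatenation doubles the gap
and rounding adds $\delta$.

\bigskip\noindent{\bf Algorithm Tour Test}

\noindent\emph{Input:} The scaled workspace $W$, the obstacle $I$, and $\eps$.

\noindent\emph{Output:} {\sc yes} if there is a tour of curvature at most $1$,
and only if there is a tour of curvature at most $1+O(\eps)$.
\begin{enumerate}
\item Compute the rules. Let $\nu$ be their number.
\item Compute the functions $H_j$ up to $j^*=\lceil\log_2(2\nu+1)\rceil$. Say
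that a pair of points of atoms is \emph{accepted with label $w$} if
$z'\le H_{j^*}[q,q',w](z)$ for some states $q,q'$ of these atoms, where $z,z'$
are the coordinates of the points.
\item If some pair $(x,x)$ is accepted with a non-zero label, answer {\sc yes}.
\item Build a directed graph. Its nodes are the maximal intervals, within each
atom, of points $x$ such that $(x,x)$ is accepted with label $0$. Join $U$ to
$U'$ by an edge of label $w$ if some pair of $U\times U'$ is accepted with label
$w$.
\item Answer {\sc yes} if the graph has a cycle of non-zero total label, and
{\sc no} otherwise.
\end{enumerate}

\subsubsection{The Correctness of the Algorithm}
Suppose that the answer is {\sc yes}. By (b), each point of a node is joined to
itself by an $\eta_{j^*}$-run of label $0$. We can therefore travel between any
two points of a node by alternating such runs with displacements of at most
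$\delta$. So Step~3 or Step~5 yields a closed $(2\eta_{j^*}+\delta)$-run of
non-zero label. Replace each step by a $\delta$-jump. These have length at least
$\sigma$, and the gaps between their configurations are $O(\nu\delta/\sigma)$.
Since $\nu$ is polynomial, this is a broken path when $C'$ is large.
Lemma~\ref{A:repair} gives the required tour.

Suppose now that there is a tour of curvature at most $1$. By
Lemmas~\ref{L:normal} and~\ref{L:rules}, there is a closed $0$-run of non-zero
label. Take one with the fewest steps, say $x_0,x_1,\dots,x_k=x_0$, and let $w$
be its label. If $k\le2\nu+1$, Step~3 answers {\sc yes}.

Otherwise, consider any $2\nu+1$ consecutive steps. Suppose that steps $i<j$
among them use the same rule $R$, and let $w_{ij}$ be the total label of steps
$i+1,\dots,j$. Comparing $x_i$ and $x_j$ in the target state of $R$ gives one of
two alternatives.
\begin{itemize}
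\item $(x_{i-1},x_j)\in R$. This gives a shorter closed run of label $w-w_{ij}$,
so $w_{ij}=w$.
\item $(x_{j-1},x_i)\in R$. Then $x_i,\dots,x_{j-1},x_i$ is a shorter closed run,
so its label is $0$. By (a), $x_i$ lies in a node.
\end{itemize}
Some rule is used at three steps $i<j<l$. The first alternative cannot hold for
all three pairs, because $w_{ij}+w_{jl}=w_{il}$ and $w\ne0$. Hence the run visits
a node at least once every $2\nu+1$ steps. By (a), it traces a closed walk of
label $w$ in the graph, and this walk contains a cycle of non-zero label.

\subsubsection{The Complexity of the Algorithm}
Let $M_j$ bound the number of pieces of the functions $H_j$. The composition of
two of them has $O(M_j)$ pieces, because the preimage of an interval under a
monotone function is an interval. The functions have polynomial degree and there
are polynomially many of them. Taking maxima and rounding therefore multiplies
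the number of pieces by a polynomial, and $M_{j+1}\le\Lambda^{O(1)}M_j$. Since
$j^*=O(\log\Lambda)$, the functions and the graph have size
$\Lambda^{O(\log\Lambda)}$. Rounding keeps all bit sizes polynomial. Step~5 is a
search for a positive or a negative cycle.

In the original scale, $\kappa^*\ge2^{-O(L)}$, since a closed path of curvature
at most $\kappa$ has diameter at least $1/(2\kappa)$. Also
$\kappa^*\le2^{O(L)}$, as a close offset of $\partial I$ with rounded corners
shows. A bisection with $O(\Lambda)$ tests now gives the following result.

\begin{theorem}\label{T:quasi}
For any polygonal workspace and any obstacle in it, a number $\kappa$ with
$\kappa^*\le\kappa\le(1+\eps)\kappa^*$ can be computed in time
$2^{O(\log^2\Lambda)}$, where $\Lambda=N+L+\log(1/\eps)$.
\end{theorem}

The pair found in Step~3, or the cycle found in Step~5, is an implicit
description of a tour of curvature at most $\kappa$. Written out as in the proof,
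this tour may have exponentially many pieces.

\section{Polynomial-Time Algorithms}

\subsection{An Approximation Scheme}
Runs from a fixed set of starting points are much easier to follow than runs from
all points at once. We exploit this by finding a few places that a reduced tour
must visit frequently.

Call a configuration \emph{free} if it is tangent to a unit disk contained in
$W$. We use the lemma of Pestov and Ionin \cite{PI} in the form given by Ahn,
Cheong, Matou\v{s}ek and Vigneron \cite[Lemmas 1 and 2]{ACMV}: a simple loop of
curvature at most $1$, smooth except at its base point, encloses a unit disk
touching it at a point other than the base point.

\begin{lemma}\label{L:count}
A subpath $\beta$ of a reduced tour meets $O(N)$ words if
\begin{itemize}
\item[(a)] its length is at most $1$, or
\item[(b)] it has no free configuration in its interior and stays at distance
more than $2$ from all vertices of obstacles.
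\end{itemize}
In case (b), $\beta$ contains no loop.
\end{lemma}

\begin{proof}
A \emph{visit} to an oriented edge $e$ is a maximal time interval spent in
contacts of $e$. It suffices to show that $\beta$ is simple and visits each
oriented edge at most twice. Suppose that a visit begins ahead of the end of an
earlier one. The subpath between them, closed by its chord, must then wind around
$o$, since otherwise the chord would be a shortcut.

In case (a), $\beta$ is a graph over each of its tangent lines. So it is simple,
and each visit is ahead of the previous one. At most one of the subpaths between
consecutive visits can wind around $o$, so there are at most two visits.

In case (b), let $\beta'$ be a subpath whose chord lies in $W$, and let $\Omega$
be a bounded component of the complement of $\beta'$ and its chord. We claim that
$\Omega$ does not contain the interior of any obstacle. Otherwise, take a line
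containing the chord, and let $p$ be a vertex of these obstacles farthest from
it. The part of $\Omega$ beyond the parallel through $p$ lies in $W$. The unit
disk on that side which is tangent to the parallel at $p$ avoids $\beta'$, so it
lies in $\Omega$. Push it away from the line until it touches $\beta'$. This
gives a free configuration, a contradiction.

By the claim and the Pestov--Ionin lemma, $\beta$ contains no loop. By the claim
again, each visit lies behind all earlier ones. Suppose that there are three
visits. Let the first end at $p_1$, and let the others begin at $p_2$ and $p_3$.
Close the subpath from $p_1$ to $p_2$ by an arc running along $e$ just outside
$W$. This Jordan curve separates the part of $\beta$ after $p_2$ from the points
just outside $W$ behind $p_2$. Those points are connected to $p_3$ along the
outside of $e$. So $\beta$ cannot reach $p_3$ without meeting itself.
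\end{proof}

By (a), there is $\alpha=\Theta(1/N)$ such that each stretch of length $1/2$ of a
reduced tour contains a segment or a unit arc of length $\alpha$. We may assume
$\sigma\le\alpha/2$.

A \emph{station} consists of two semialgebraic sets of configurations, its
\emph{entries} and \emph{exits}, with a branch of $\arg(p-o)$ on each. Every
entry must be joined to every exit by a broken path of label $0$ and length at
least $\sigma$. Split the plane into two closed half-planes by a line through
$o$, and fix a branch of the argument on each. We use two kinds of stations.

\emph{Circle stations.} Take a connected component of the set of centres, in one
half-plane, of unit disks contained in $W$. Choose a sense of rotation. The
entries and exits are all configurations running along these circles in that
sense. The branch is extended from each centre to its disk. To go from an entry
to an exit, move the centre in steps of at most $\delta$ and make a full turn
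between steps.

\emph{Short stations.} Consider the segments of length $\alpha$ in $W$ that start
within distance $3$ of a vertex. Consider also, separately, the left and the
right unit arcs with these properties. Classify them by the half-plane of their
initial point, and by the cell of their initial configuration in a grid of mesh
$\eps\alpha^2$. Each connected component of a class is a station. Its entries and
exits are the initial and final configurations, and the branch is continued along
each piece.

To check that this is a station, use the frame of one of its pieces. Over
$[\alpha/4,\alpha/2]$, all its pieces are graphs that agree up to
$O(\eps\alpha^2)$ in the $C^2$ norm. Pass from $y_0$ to $y_1$ along
$y_0+\chi(y_1-y_0)$, where $\chi$ rises smoothly from $0$ to $1$ with
$\chi'=O(\alpha^{-1})$ and $\chi''=O(\alpha^{-2})$. This graph has curvature at
most $1+O(\eps)$. By connectedness, the region between $y_0$ and $y_1$ is swept
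by pieces of the station. So the graph lies in $W$ and the label is $0$.

\begin{lemma}\label{L:link}
Given two stations and $k=O(N)$, one can compute in polynomial time a list of
labels with the following properties. It contains the label of every subpath of a
reduced tour that leads from an exit of the first station to an entry of the
second and meets at most $k$ words. Every listed label belongs to a broken path
from such an exit to such an entry.
\end{lemma}

\begin{proof}
Group the words as in Lemma~\ref{L:normal}. The subpath is then a single Dubins
path, which we test directly, or it consists of at most three Dubins paths, at
most $k$ jumps, and one more Dubins path. For each label, compute the contacts
that the first part can reach and those from which the last part can start. These
are finite unions of intervals. A rule maps any set onto an initial interval of
its target state. So we can apply all rules $k$ times while keeping one number
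for each state and label, rounded up to a multiple of $\delta$. List the labels
with which a start of the last part is reached.
\end{proof}

Build a directed graph on the stations, with an edge for each listed label. This
takes time polynomial in $N$, $L$ and $1/\eps$. By Lemma~\ref{A:repair}, a closed
walk of label $w\ne0$ gives a tour of winding number $w$ and curvature at most
$1+O(\eps)$.

Conversely, divide a reduced tour into parts of length between $1/2$ and $1$.
Each part that comes within distance $2$ of a vertex contains a piece of a short
station. The remaining parts form stretches that stay farther than $2$ from all
vertices. Split these stretches into finitely many subpaths, each lying in one
circle station or having no free configuration in its interior. By
Lemma~\ref{L:count}, the tour meets $O(N)$ words between consecutive stations. It
meets at least one station, since it is a loop. So it traces a closed walk whose
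label is its winding number.

We can also look for a closed walk of label exactly $1$. Subdivide the edges so
that all labels lie in $\{-1,0,1\}$, and let $P$ be the number of nodes. The
partial sums of a shortest such walk have absolute value at most $P^2+1$.
Otherwise, record for each level the last node at that level before the extreme
value and the first one after it. Two levels have the same pair of nodes, and the
two portions between these levels can be deleted. Hence a search over pairs of a
node and a partial sum suffices. With the same bisection as before, we obtain the
following result.

\begin{theorem}\label{T:fptas}
For any polygonal workspace and any obstacle in it, $\kappa^*$ can be computed
within a factor $1+\eps$ in time polynomial in $N$, $L$ and $1/\eps$. The same
holds if tours are required to have winding number exactly $1$.
\end{theorem}

\subsection{Paths with Given Ends}
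Let $s_0$ and $s_1$ be configurations at distinct interior points of $W$, and let
$\kappa>0$. Assume that they are rational with at most $L$ bits. Decrease
$\sigma$ so that the two points are at distance at least $10\sigma$ from each
other and from $\partial W$. Add $s_0$ and $s_1$ to $X$ as isolated marks, drop
the labels, and use a shortest path from $s_0$ to $s_1$ in place of a reduced
tour. The decomposition into jumps and Lemmas~\ref{L:rules}, \ref{L:count}
and~\ref{L:link} hold with the same proofs, every shortcut now being allowed.

In Algorithm Tour Test, omit Step~3, add $s_0$ and $s_1$ as nodes, and look for a
directed path between them. In a run with the fewest steps, the first alternative
of the correctness proof never occurs, so nodes are visited as often as before.
In the approximation scheme, add $s_0$ and $s_1$ as a first exit and a last entry.

Finally, suppose that there are no obstacles. Lemma~\ref{L:count}(b) then applies
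to every subpath without free configurations. The short stations become
unnecessary, and they were the only source of the factor polynomial in $1/\eps$.

\begin{theorem}\label{T:paths}
There is an algorithm which correctly reports either that a path of curvature at
most $(1+\eps)\kappa$ joins $s_0$ to $s_1$, or that no path of curvature at most
$\kappa$ does. It runs in time
$\min\{2^{O(\log^2\Lambda)},(NL/\eps)^{O(1)}\}$. If $W$ is a simple polygon, it
runs in time polynomial in $N$, $L$ and $\log(1/\eps)$.
\end{theorem}

\section{Conclusions}
The smallest curvature of a tour can be approximated efficiently with no
convexity assumption on the tour or on the workspace. Even with exponentially
small tolerance, neither this problem nor the problem of joining two
configurations is NP-hard, unless NP has quasi-polynomial algorithms. This
separates them from the problem of shortest paths \cite{RW}.

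The results fall short of the strongest statement one could want, an exact
polynomial-time algorithm. We do not decide feasibility at the critical curvature
itself. For tours, and for paths among obstacles, we have not obtained a time
polynomial in $\log(1/\eps)$. The difficulty is the number of pieces of the
functions $H_j$. In the analogous problem of parametric shortest paths this
number can be $n^{\Omega(\log n)}$, even in planar graphs \cite{GR}, so a
polynomial algorithm may have to avoid these functions. We have also not treated
tours that are required to be simple, or convex, in a non-convex workspace.

\appendix
\section{Technical Lemmas}
The first lemma is a local form of Dubins' theorem \cite{Du}. Its proof follows
the control-theoretic approach of \cite{BCL}.

\begin{lemma}\label{A:dubins}
Let $\beta$ be a plane curve of curvature at most $1$ containing no full unit
circle. If no uniformly close curve of curvature at most $1$ with the same end
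configurations is shorter, then $\beta$ is a Dubins path.
\end{lemma}

\begin{proof}
Pontryagin's maximum principle gives a vector $f$ and a function
$\mu(s)=\det(f,\beta(s))+\mathrm{const}$, not both zero. The signed curvature is
the sign of $\mu$ wherever $\mu\ne0$, and $\langle f,\beta'\rangle+|\mu|$ is a
non-negative constant. If $\mu$ has no zero, $\beta$ is an arc. Otherwise
$f\ne0$, and $\beta'$ makes the same angle $\psi\le\pi/2$ with $f$ at all zeros
of $\mu$. An arc between consecutive zeros has length $u=2\pi-2\psi$. If
$\psi=0$, the zeros form an interval and the type is CSC. If $\psi>0$, the arcs
alternate, and we must exclude four consecutive arcs.

Suppose $u=\pi$. Consider three consecutive circles centred at $(-2,0)$, $(0,0)$
and $(2,0)$, the middle arc being the upper semicircle. Replace the middle circle
by the two circles centred at $(\pm(2-2\cos e),-2\sin e)$, joined at the top by a
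segment. This saves a length $4e-O(e^2)$.

Suppose $u>\pi$, and assume that the first of the four arcs turns left. Let
$\theta_1,\theta_2,\theta_3$ be the directions at the junctions, initially
$0,-u,0$. The outer circles stay fixed as long as
$\exp(i\theta_1)-\exp(i\theta_2)+\exp(i\theta_3)$ does, and the length is
$2(\theta_1-\theta_2+\theta_3)$ plus a constant. Put $\theta_1=m+e$,
$\theta_3=m-e$ and $r=2\cos e$. The constraint determines $m$ and $\theta_2$ as
smooth functions of $r$, with $dr=\sin u\,d\theta_2$ and
$2\,dm=\cos u\,d\theta_2$ at $r=2$. The derivative of the length with respect to
$r$ is $-2\tan(u/2)>0$, so a small $e\ne0$ shortens $\beta$.
\end{proof}

\begin{lemma}\label{A:merge}
Let $h\le1/10$. Let $y_1>y_2$ be functions on $[-h,h]$ whose graphs have
curvature at most $1$ and slopes in $[-1/2,1/2]$. Suppose that the right-turning
unit arc tangent to $y_1$ at $-h$ lies strictly below the left-turning unit arc
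tangent to $y_2$ at $h$, throughout $[-h,h]$. Then one can leave $y_1$ and join
$y_2$ tangentially by a right and a left unit arc, staying between the two graphs.
\end{lemma}

\begin{proof}
The signed curvature of a graph is the derivative of $y'/\sqrt{1+y'^2}$. Hence,
if $\rho$ describes a right unit arc and $\lambda$ a left one, the derivatives of
$\rho-y_i$ and $y_i-\lambda$ can change sign only from positive to negative. So on
any interval these functions attain their minimum at an end.

Let $\rho_\tau$ be tangent to $y_1$ at $-\tau$, and $\lambda_\tau$ tangent to
$y_2$ at $\tau$. Then $\rho_\tau\le y_1$ and $\lambda_\tau\ge y_2$. The maximum of
$\rho_\tau-\lambda_\tau$ on $[-\tau,\tau]$ is positive for $\tau=0$ and negative
for $\tau=h$. Choose $\tau$ for which it is zero. If it were attained at $-\tau$,
then $\lambda_\tau$ would meet $y_1$ there with at least the same slope, giving
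$y_2(\tau)=\lambda_\tau(\tau)\ge y_1(\tau)$. The end $\tau$ is excluded
symmetrically. So the two arcs are tangent at an interior abscissa $\xi$, at a
point between the graphs. Finally, $\rho_\tau-y_2\ge0$ on $[-\tau,\xi]$ and
$y_1-\lambda_\tau\ge0$ on $[\xi,\tau]$, since this holds at the ends.
\end{proof}

\begin{lemma}\label{A:repair}
If the constant $C$ is large enough, every closed broken path can be replaced by
a closed path of curvature at most $1+O(\eps)$ with the same winding number. A
broken path from $s_0$ to $s_1$ can be replaced by a path of curvature at most
$1+O(\eps)$ from $s_0$ to $s_1$.
\end{lemma}

\begin{proof}
Let $\rho=(\eps\sigma)^{C/3}$, so that the gaps are at most $\rho^3$. Convolve
the broken path, as a function of arc length, with a smooth bump of integral $1$
supported in $[-\rho,\rho]$. The gaps contribute $O(\rho^2)$ to the first
derivative and $O(\rho)$ to the second. The result has speed $1+O(\rho)$ and
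curvature at most $1+O(\eps)$, and it stays within $2\rho$ of $W$.

We push it back into $W$. Let $b_p$ be the unit inner bisector at a vertex $p$,
and $n_e$ the unit inner normal of an edge $e$. We have
$\langle b_p,n_e\rangle\ge\sigma$ for $p\in e$. Put
$V=\sum\phi_pb_p+\sum\phi_en_e$, with smooth functions $\phi_p,\phi_e$ taking
values in $[0,1]$. Here $\phi_p$ is $1$ within $\sigma$ of $p$ and $0$ beyond
$2\sigma$. The function $\phi_e$ is $1$ within $\sigma^3$, and $0$ beyond
$2\sigma^3$, of the part of $e$ at distance at least $\sigma/2$ from its ends.
Then $|V|\le2$, and the $C^2$ norm of $V$ can be taken to be $\sigma^{-O(1)}$.

Apply the map $x\mapsto x+\tau V(x)$, where $\tau=2\rho/\sigma$, to a point $x$
within $2\rho$ of $W$. If $x$ is farther than $2\tau$ from $\partial W$, it is in
$W$ and stays there. If $x$ is within $\sigma/4$ of a vertex $p$, then $V=b_p$,
and the signed distances to both edge lines at $p$ grow by at least $2\rho$.
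Otherwise $x$ is near a single edge $e$, and $\langle V,n_e\rangle\ge\sigma$. In
all cases the image lies in $W$. The map changes the curvature by
$\rho\sigma^{-O(1)}\le\eps$. No point has moved far enough to cross $o$.

For an open path, prolong both ends straight before convolving. The end
configurations move by $O(\rho)$, and $V$ vanishes near them. Restore each of them
by a small rigid motion, cut off smoothly within distance $\sigma$.
\end{proof}

\begin{lemma}\label{A:round}
There is $d=\Lambda^{O(1)}$ with the following property. Let
$F:[0,1]\to[0,1]\cup\{-\infty\}$ be non-decreasing with $M$ pieces. Let each piece
be a constant, a polynomial of degree at most $d^2$, or a piece of a rule, with
data of polynomial size. Then $F$ can be rounded in time
$(M\Lambda)^{O(1)}$ to a function with $M\Lambda^{O(1)}$ pieces of degree at most
$d$. The size of each new piece is bounded by a fixed polynomial.
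\end{lemma}

\begin{proof}
Divide $[0,1]$ into cells of length $\delta$. The \emph{singular points} of a
piece of a rule are the complex zeros of the discriminant and of the leading
coefficient of its square-free equation. There are $O(M)$ cells that contain a
breakpoint or lie within $\delta$ of a singular point of their piece. On each of
them, use the value of $F$ at the right end, rounded up to a multiple of $\delta$.

Consider one of the remaining stretches, of length $\ell$. If $F$ is a polynomial
on it, Markov's inequality gives $|F^{(k)}|\le(2d^4/\ell)^k$. On each of $2d^4$
equal parts, the Taylor polynomial of degree $d$ then has error at most $2^{-d}$.
If $F$ is a piece of a rule, cut the stretch into $O(\log(1/\delta))$ parts, each
shorter than a quarter of its distance to the singular points. On the concentric
disk whose radius is the length of the part, $F$ is analytic and bounded by
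$2^{\Lambda^{O(1)}}$. By Cauchy's estimate, the Taylor error is at most $\delta/4$
for a suitable polynomial $d$.

Round the coefficients with total error at most $\delta/4$, and add $\delta/2$.
The resulting function $G$ lies between $F(z)$ and $F(\min(z+\delta,1))+\delta$.
So does the non-decreasing function $\min(1,\sup_{y\le z}G(y))$, which has $O(d)$
pieces for each piece of $G$. Its breakpoints and constants are algebraic numbers
defined by the new polynomials alone, so their sizes do not accumulate.
\end{proof}

\end{document}
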